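\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\hq}{\hat q}
\newcommand{\bg}{\bar\gamma}
\DeclareMathOperator{\dist}{dist}

\title{Slow entropy of mixing flows on surfaces:\\ all frequencies and higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, up to constants, how many Hamming balls of length $R$ are needed to cover a given proportion of an Arnol'd or Kochergin flow. Over \emph{every} irrational rotation the answer is $R\log q(R)$ for Arnol'd flows and $Rq(R)^\gamma$ for Kochergin flows, where $q(R)$ is the last denominator not exceeding $R$. For Kochergin flows we obtain the answer over \emph{every} ergodic interval exchange, and the upper slow entropy always equals $1+\gamma$. Over almost every interval exchange, Arnol'd flows grow like $R\log R$, and flows whose strongest singularity has exponent $\gamma$ have slow entropy $1+\gamma$. None of these flows is of local rank one.
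\end{abstract}

\tableofcontents

\section{Introduction}

A smooth area-preserving flow on a compact surface has zero entropy. It can still be mixing, because the time an orbit loses at a saddle depends sharply on how close it passes. For degenerate saddles this was proved by Kochergin \cite{Ko}. For non-degenerate saddles with loops it was proved in genus one by Sinai and Khanin \cite{SK}, and in higher genus by Ulcigrai \cite{U} and Ravotti \cite{Rav}.

The slow entropy of Katok and Thouvenot \cite{KT} turns the resulting orbit growth into an isomorphism invariant; see the survey \cite{KKW}. Kanigowski \cite{K} computed it for special flows over rotations, for frequencies in explicit Diophantine classes of full measure. He obtained the value $1$ in the scale $n(\log n)^t$ for Arnol'd flows, and $1+\gamma$ in the scale $n^t$ for Kochergin flows. He deduced that these flows are not of local rank one. In \cite[Remark 6.3]{K} he observed that the value changes for well approximable frequencies, and suggested that Kochergin flows should nevertheless fail to be of local rank one for every frequency. Later computations concern other systems, for example quasi-unipotent flows \cite{KVW} and some exchanges of three intervals \cite{COVZ}. We know of none for singular flows in higher genus.

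In this paper we remove the Diophantine conditions, pass to arbitrary genus, and replace the exponent by the order of growth itself.

We first describe the flows. An \emph{exchange} is a bijection $T$ of $\T=\R/\Z$, given with a finite set $\Sigma\ne\emptyset$, such that $T$ is a translation on each arc $[\sigma,\sigma')$ into which $\Sigma$ cuts the circle. For an interval exchange (IET) of $[0,1)$, $\Sigma$ is the set of left endpoints of the exchanged intervals. For a rotation we take $\Sigma=\{0\}$. We always assume that $T$ is ergodic for the Lebesgue measure $\lambda$. Put
\[
r(x)=\dist(x,\Sigma),\qquad d_n(x)=\min_{0\le j<n}r(T^jx),
\]
and for $0<\beta<1$ define $\rho_\beta(n)$ by $\lambda\{d_n\ge\rho_\beta(n)\}=\beta$. Thus a proportion $\beta$ of the orbits of length $n$ stay at distance $\rho_\beta(n)$ from $\Sigma$. For a rotation by $\alpha$, let $(q_k)$ be the denominators of $\alpha$ and let $q(R)$ be the largest one not exceeding $R$.

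The roof function satisfies $f\in C^2(\T\setminus\Sigma)$, $f_0:=\inf f>0$ and $\int f\,d\lambda=1$. The special flow over $T$ under $f$ is called
\begin{enumerate}
\item an \emph{Arnol'd flow} if $t^2f''(\sigma\pm t)\to A^\pm_\sigma\ge0$ as $t\to0^+$ for all $\sigma\in\Sigma$, and $b:=\sum_\sigma(A_\sigma^--A_\sigma^+)\ne0$ (over a rotation we require $A_0^\pm>0$);
\item a \emph{Kochergin flow} if for some $0<\gamma\le\bg<1$ and $c,C>0$
\begin{equation}\label{K}
c\,r^{-2-\gamma}-C\le f''\le C\,r^{-2-\bg}.
\end{equation}
When $\gamma=\bg$ we say that the flow \emph{has exponent $\gamma$}.
\end{enumerate}
These classes contain the flows of \cite{K}. For their relation to smooth flows on surfaces see \cite{Ko,Rav}.

Let $S^R_\cP(\epsilon,\beta)$ be the number of Hamming $\epsilon$-balls of length $R$ needed to cover measure greater than $\beta-\epsilon$ (Section \ref{s.def}). We write $S_\beta\succeq u(R)$ if, for some finite partition $\cP$ and some $c>0$, we have $S^R_\cP(\epsilon,\beta)\ge c\,u(cR)$ for all small $\epsilon$ and all large $R$. We write $S_\beta\asymp u(R)$ if moreover, for every finite $\cP$ and every $\epsilon\in(0,\beta)$, there is $C$ with $S^R_\cP(\epsilon,\beta)\le Cu(CR)$ for large $R$. Throughout, $\beta\in(0,1]$ is arbitrary.

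\begin{thm}\label{tA}
For every irrational $\alpha$ and every Arnol'd flow over the rotation by $\alpha$,
\[S_\beta\asymp R\log q(R).\]
\end{thm}

For Kochergin flows ergodicity is the only assumption on the base.

\begin{thm}\label{tK}
Consider a Kochergin flow over any ergodic exchange. Then
\[S_\beta\succeq R\,\rho_{\beta'}(R)^{-\gamma}\qquad\text{for every }\beta'\in(0,\beta).\]
Conversely, for every finite $\cP$ and $\epsilon\in(0,\beta)$ there is $C$ such that, for large $R$,
\[S^R_\cP(\epsilon,\beta)\le CR\,\rho_{\beta-\epsilon/2}(2R)^{-\bg}.\]
In particular, a flow with exponent $\gamma$ over any irrational rotation has $S_\beta\asymp R\,q(R)^\gamma$.
\end{thm}

Below, $h^\beta_s$ is the $\beta$-slow entropy of \cite{K}, which is defined by a lower limit, and $\bar h_s^\beta$ is its version with an upper limit. ``Almost every IET'' means an irreducible permutation and Lebesgue almost every vector of lengths.

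\begin{thm}\label{tI}
Almost every IET has the following properties.
\begin{enumerate}
\item[(a)] Every Arnol'd flow over it has $S_\beta\asymp R\log R$. Hence $h_s^\beta=\bar h_s^\beta=1$ in the scale $n(\log n)^t$.
\item[(b)] Let $\bg\in(0,1)$ and $-C\le f''\le Cr^{-2-\bg}$. Suppose that $f''\ge cr^{-2-\bg}$ on one side of at least one point of $\Sigma$. Then $h_s^\beta=\bar h_s^\beta=1+\bg$ in the scale $n^t$.
\end{enumerate}
\end{thm}

Part (a) applies to the mixing minimal components of locally Hamiltonian flows of any genus studied in \cite{Rav}. Part (b) allows any mixture of power and logarithmic singularities.

\begin{cor}\label{c1}
\begin{enumerate}
\item[(a)] Over every irrational rotation, Arnol'd flows satisfy, in the scale $n(\log n)^t$,
\[\bar h_s^\beta=1,\qquad h_s^\beta=\liminf_k\frac{\log\log q_k}{\log\log q_{k+1}},\]
and Kochergin flows with exponent $\gamma$ satisfy, in the scale $n^t$,
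\[\bar h_s^\beta=1+\gamma,\qquad h_s^\beta=1+\gamma\liminf_k\frac{\log q_k}{\log q_{k+1}}.\]
\item[(b)] Over every ergodic exchange, Kochergin flows with exponent $\gamma$ have $\bar h^1_s=1+\gamma$ in the scale $n^t$.
\end{enumerate}
\end{cor}

Part (a) gives exactly the frequencies for which the values found in \cite{K} are correct. For Kochergin flows these are the numbers of Roth type.

\begin{cor}\label{c2}
No flow in Theorems \ref{tA}--\ref{tI} is of local rank one. Kochergin flows with different exponents are never isomorphic, whatever their ergodic bases. If two Arnol'd flows, or two Kochergin flows with exponent $\gamma$, over rotations are isomorphic, then each denominator of either frequency lies within a bounded factor of a denominator of the other.
\end{cor}

For Arnol'd flows in higher genus our result is only for almost every base. Symmetric logarithmic singularities ($b=0$) are not treated.

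The work lies in the lower bounds. As in \cite{K}, we show that Hamming-close orbits must be very close horizontally. We use both mechanisms of that paper. One is slow divergence along the flow, seen either in the future or in the past, as in Fayad--Kanigowski \cite{FK} and Kanigowski--Ku\l aga-Przymus--Ulcigrai \cite{KKU}. The other is a summation over scales of the time spent close together, which goes back to Ratner \cite{Rat} (see also \cite{KRV}).

Three further ideas make the arithmetic assumptions unnecessary. For Arnol'd flows, a convexity estimate (Lemma \ref{nr}) controls orbits that diverge abruptly. For Kochergin flows, we index scales by the distance to $\Sigma$ instead of by time. Finally, a bound on the separation of nearby returns is replaced by a dichotomy: a close return makes the orbit almost periodic, and an almost periodic orbit is sheared too little to use that return.

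\paragraph{Plan of the paper.} Section \ref{s.def} fixes the notation. Section \ref{s.match} gives a general criterion for lower bounds, and Section \ref{s.up} proves all the upper bounds. Arnol'd flows are treated in Section \ref{s.A} and Kochergin flows in Section \ref{s.K}. The corollaries are proved in Section \ref{s.cor}. The Appendix verifies two properties of typical IETs.

\section{Notation and basic definitions}\label{s.def}

Constants $c,C>0$ may change from line to line. They depend only on $T$ and $f$, unless another dependence is indicated. Differences of nearby points of $\T$ are regarded as real numbers.

\subsection{Slow entropy}
Let $(T_t)$ be a flow on a probability space and $\cP$ a finite partition. The \emph{$R$-name} of a point records the atom that contains its image at each time $t\in[0,R]$. The Hamming distance of two names is the proportion of $[0,R]$ on which they differ. We let $S_\cP^R(\epsilon,\beta)$ be the least number of $\epsilon$-balls that contain the names of a set of measure greater than $\beta-\epsilon$. Given a scale $a_n(t)$, put
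\[
h_s^\beta=\sup_{\cP}\lim_{\epsilon\to0}\ \sup\Big\{t>0:\liminf_{R\to\infty}\frac{S^R_\cP(\epsilon,\beta)}{a_{[R]}(t)}>0\Big\},
\]
with $\sup\emptyset=0$. The number $\bar h_s^\beta$ is defined in the same way with $\limsup$.

\subsection{Special flows over exchanges}
We write $g^{(n)}$, $n\in\Z$, for the Birkhoff sums of $g$, so that $g^{(m+n)}=g^{(m)}+g^{(n)}\circ T^m$. The special flow acts on $\T^f=\{(x,s):0\le s<f(x)\}$ and preserves the area $\mu$. It is given by $T_t(x,s)=(T^nx,s+t-f^{(n)}(x))$, where $n$ is chosen so that this point lies in $\T^f$. Orbits that meet $\Sigma$ are discarded.

An ergodic exchange has no periodic points, and $T^kx-x$ takes finitely many values. Hence
\begin{equation}\label{aper}
\inf_x\|T^kx-x\|>0\qquad(k\ne0).
\end{equation}
The function $d_n$ is the distance to $\Sigma_n=\bigcup_{0\le j<n}T^{-j}\Sigma$, a set with between $n$ and $n|\Sigma|$ points. It tends to $0$ almost everywhere, hence uniformly. Therefore
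\begin{equation}\label{rho}
\rho_\beta(n)\to0,\qquad \rho_\beta(n)\ge\frac{1-\beta}{2|\Sigma|n}.
\end{equation}

We use the standard description of induced maps (see \cite{Ka}). Let $V$ be a union of at most $|\Sigma|$ arcs, and cut $V$ at the first backward visits of the points of $\Sigma\cup\partial V$. The pieces are the bases of at most $C$ first return towers, which fill $\T$. Here $C$ depends only on $|\Sigma|$. An endpoint of the base of a tower of height $H$ reaches $\Sigma\cup\partial V$ in at most $H$ steps.

\begin{lem}\label{prop}
\begin{enumerate}
\item[(a)] Let $J$ be an interval of integers with $r(T^jz)\ge d$ for $j\in J$, and let $|\theta|<d$. Then $T^{j'-j}(T^jz+\theta)=T^{j'}z+\theta$ for all $j,j'\in J$. In particular, if $T^{j+k}z=T^jz+\theta$ for one $j$ with $j,j+k\in J$, then this holds for all such $j$.
\item[(b)] For all $z$ and $m\ge1$, at least $m\,d_m(z)/2$ of the times $0\le j<m$ satisfy $r(T^jz)\le2d_m(z)$.
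\end{enumerate}
\end{lem}
\begin{proof}
For $j\in J$, the bijection $T$ translates the open ball of radius $d$ about $T^jz$ onto the one about $T^{j+1}z$. This gives (a).

For (b) put $d=d_m(z)$. By averaging, some open arc of length $d$ contains $T^jz$ for at least $md/2$ times $j<\lceil m/2\rceil$. Let $j^*<m$ satisfy $r(T^{j^*}z)=d$. We can shift all these times by a common integer so that they stay in $[0,m)$ and either the first or the last becomes $j^*$. By (a), the corresponding points stay within $d$ of each other.
\end{proof}

\subsection{Denjoy--Koksma estimates}
Let $T$ be the rotation by $\alpha$ and let $q<q'$ be consecutive denominators. Then $\frac1{2q'}<\|q\alpha\|<\frac1{q'}$, and $\|j\alpha\|\ge\|q\alpha\|$ for $0<|j|<q'$. The Denjoy--Koksma inequality states that $|g^{(q)}-q\int g|\le\operatorname{Var}g$.

\begin{lem}\label{dk}
For $0<\beta<1$ we have $c_\beta/q(C_\beta n)\le\rho_\beta(n)\le1/q(n)$. For an Arnol'd flow, uniformly in $x$ and $\rho>0$ as the denominator $q$ tends to infinity,
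\begin{gather}
f'^{(q)}(x)=(b+o(1))q\log q+O(1/d_q(x)),\label{E1}\\
\sum_{0\le j<q,\ r(T^jx)\ge\rho}r(T^jx)^{-1}\le C(q\log q+\rho^{-1}),\label{E2}\\
|f^{(q)}(x)-q|\le C\log(q/d_q(x)).\label{E3}
\end{gather}
\end{lem}
\begin{proof}
The gaps of $\Sigma_q$ are shorter than $2/q$, so $\rho_\beta(n)\le1/q(n)$. If $q=q(Cn)$, every point of $\Sigma_n$ lies within $1/(Cq)$ of $\Sigma_q$. Thus $\lambda\{d_n<\rho\}\le2q\rho+2/C$, which gives the lower bound.

For the remaining estimates apply the Denjoy--Koksma inequality to $f'$, $1/r$ and $f$, each restricted to $\{r\ge1/q\}$. The variations are $O(q)$, $O(q)$ and $O(\log q)$. The integrals are $(b+o(1))\log q$, $O(\log q)$ and $1-O(q^{-1}\log q)$. At most five points of the orbit segment have $r<1/q$, and these are estimated individually.
\end{proof}

\section{Matching of orbits}\label{s.match}

Fix a precision $0<\nu<f_0/20$. Given $\bx=(x,s)$ and $\by=(y,s')$ in $\T^f$, put
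\[
x_m=T^mx,\quad y_m=T^my,\quad t_m=f^{(m)}(x)-s,\quad t'_m=f^{(m)}(y)-s'.
\]
Call $m$ \emph{matched} if for some $m'$ we have $|t_m-t'_{m'}|\le\nu$ and $\|y_{m'}-x_m\|\le\nu$. Such an $m'$ is unique, and we call $\delta_m=y_{m'}-x_m$ the \emph{offset}. When a length $n$ is given, $U$ denotes the set of unmatched $m\in[1,n]$.

\begin{prop}\label{crit}
Let $\kappa>0$. Suppose that for each large $n$ there are a set $A_n\subset\T$ with $\lambda(A_n)\ge1-\beta+5\kappa$ and a number $\delta_n^*>0$ such that, for all $\bx,\by$,
\begin{equation}\label{lock}
\#\{m\in[1,n]\text{ matched}:x_m\in A_n,\ |\delta_m|>\delta_n^*\}\le\kappa n+40|U|.
\end{equation}
Then there is a finite partition $\cP$ such that $S^R_\cP(\epsilon,\beta)\ge\kappa^2/(4\nu\delta^*_{[R/2]})$ for all small $\epsilon$ and all large $R$.
\end{prop}
\begin{proof}
Cut $\T$ into arcs $I$ of length at most $\nu$. Let $\cP$ consist of the boxes $I\times[0,\nu)$ and the complement of their union. Put $n=[R/2]$. Let $Y$ be the set of $\bx$ such that $t_n\le R-1$ and $x_m\in A_n$ for at least $3\kappa n$ indices $m\in[1,n]$. By the ergodic theorem in $L^1$,
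\[
\int\frac1n\sum_{m=1}^n1_{A_n}(x_m)\,d\mu=\int_{A_n}\frac1n\sum_{m=1}^nf\circ T^{-m}\,d\lambda=\lambda(A_n)+o(1).
\]
Hence $\mu(Y)\ge1-\beta+2\kappa-o(1)$. For $\epsilon<\kappa/2$ and large $R$, a union of balls of measure greater than $\beta-\epsilon$ therefore meets $Y$ in measure at least $\kappa$.

Take an $\epsilon$-ball that contains some $\bx\in Y$, and let $\by$ be any point of this ball. If $m\in U$, the names of $\bx$ and $\by$ differ on all of $[t_m,t_m+\nu)$. So $\nu|U|\le2\epsilon R$, and $41|U|\le\kappa n$ for small $\epsilon$. By \eqref{lock}, at least $\kappa n$ indices $m\in[1,n]$ are matched with $|\delta_m|\le\delta_n^*$. For each of them,
\[T_{t_m+\nu}\by\in[x_m-\delta_n^*,x_m+\delta_n^*]\times[0,2\nu].\]
For fixed $m$, the set of $\by$ with this property has measure at most $4\nu\delta_n^*$. By Markov's inequality the ball has measure at most $4\nu\delta_n^*/\kappa$, and the claim follows.
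\end{proof}

To verify \eqref{lock} we follow the two orbits from a matched index. For $z\in\T$ and $|\delta|\le\nu$ define the \emph{lag}
\[\Delta_m=f^{(m)}(z+\delta)-f^{(m)}(z).\]
We call $m\in\Z$ \emph{compatible with $(z,\delta)$, with shift $k$}, if
\[
|\Delta_m+f^{(k)}(T^m(z+\delta))|\le2\nu\quad\text{and}\quad\|T^{m+k}(z+\delta)-T^mz\|\le\nu.
\]
If $m_1$ and $m_1+m$ are matched, then $m$ is compatible with $(z,\delta)=(x_{m_1},\delta_{m_1})$ with some shift $k$, and $\delta_{m_1+m}=T^{m+k}(z+\delta)-T^mz$. For any compatible $m$,
\begin{equation}\label{shift}
f_0|k|\le|\Delta_m|+2\nu,\qquad\text{and}\qquad k=0\ \Rightarrow\ |\Delta_m|\le2\nu.
\end{equation}
In particular,
\begin{equation}\label{incomp}
2\nu<|\Delta_m|\le f_0/2\quad\Rightarrow\quad m\text{ is not compatible}.
\end{equation}

We say that $(z,\delta)$ \emph{separates by time $L$} if there is an interval of integers $J\subset[-L,L]$, with $0\in J$, in which at least $|J|/20$ elements are not compatible. The next lemma plays the role of \cite[Proposition 3.1]{K}.

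\begin{lem}\label{cover}
At most $2L+40|U|$ matched indices $m\in[1,n]$ are such that $(x_m,\delta_m)$ separates by time $L$.
\end{lem}
\begin{proof}
Apart from at most $2L$ indices near the endpoints, each such $m$ lies in a subinterval of $[1,n]$ in which $U$ has density at least $1/20$. Choose a subfamily of these intervals with the same union and with multiplicity at most two. Its total length is at most $40|U|$.
\end{proof}

\section{Upper bound on orbit growth}\label{s.up}

\begin{prop}\label{upper}
Suppose that $|f'|\le Cr^{-1-\bg}$ with $0\le\bg<1$, and put $h(\rho)=\int_\rho^1t^{-1-\bg}dt$. For every finite $\cP$ and $\epsilon\in(0,\beta)$ there is $C'$ such that, for large $R$,
\[S^R_\cP(\epsilon,\beta)\le C'R\,h\big(\rho_{\beta-\epsilon/2}(2R)\big).\]
\end{prop}
Together with \eqref{rho} and Lemma \ref{dk}, this gives all the upper bounds in Theorems \ref{tA}--\ref{tI}.

\begin{proof}
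Choose compact subsets of the atoms of $\cP$, lying in the interior of $\T^f$, whose union $Q$ has measure greater than $1-\epsilon/4$. Put $n=\lceil2R\rceil$, $\rho=\rho_{\beta-\epsilon/2}(n)$ and $A=\{d_n\ge\rho\}$. Since $\lambda(A\triangle T^{-1}A)\le4|\Sigma|\rho\to0$, the mean ergodic theorem gives $\int_Af\to\beta-\epsilon/2$. The function $D(x)=\sum_{j<n}r(T^jx)^{-1-\bg}$ satisfies $\int_AD\le Cnh(\rho)$.

Let $E$ be the set of $(x,s)$ such that
\[x\in A,\qquad D(x)\le Knh(\rho),\qquad s\le K,\qquad f^{(n)}(x)>R+K,\]
and such that the orbit of $(x,s)$ spends time at least $(1-\epsilon/3)R$ in $Q$ during $[0,R]$. By Markov's inequality and the ergodic theorem, $\mu(E)>\beta-\epsilon$ for a large constant $K$ and all large $R$.

Cut $\T\times[0,K]$ into boxes of height at most $\eta$ and width at most $\eta/(Knh(\rho))$, where $\eta$ is small in terms of $Q$. By \eqref{rho} the width is less than $\rho/2$ for large $R$. If $(x,s),(x',s')\in E$ lie in one box, then $T^jx'-T^jx=x'-x$ and $|f^{(j)}(x')-f^{(j)}(x)|\le C\eta$ for $j\le n$. So whenever $t\le R$ and $T_t(x,s)\in Q$, the point $T_t(x',s')$ lies within $C\eta$ of $T_t(x,s)$. If both points are in $Q$, they are then in the same atom. The two names thus have distance at most $2\epsilon/3$, and the number of boxes is at most $C'nh(\rho)$.
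\end{proof}

\section{Arnol'd flows, proofs of Theorems \ref{tA} and \ref{tI}(a)}\label{s.A}

\subsection{Lower bound for every rotation}
For a large denominator $q$, let $\hq$ be the first denominator that is at least $100q$, and let $p$ be the denominator preceding $\hq$. Then $q\le p<100q$ and $T^p=\mathrm{id}+\theta$ with $\frac1{2\hq}<|\theta|<\frac1{\hq}$. We record how an orbit visits a neighbourhood of $0$:
\begin{equation}\label{prog}
\begin{gathered}
\text{if }|m-m'|\le\hq/5\text{ and }r(T^mz),\,r(T^{m'}z)<\tfrac1{20p},\\
\text{then }m'-m=lp\text{ with }l\in\Z,\text{ and }|l\theta|\le\tfrac1{5p}.
\end{gathered}
\end{equation}
Indeed, write $m'-m=lp+j$ with $|j|<p$ and $|lp|\le\hq/5$. Then $\|j\alpha\|<\frac1{10p}+\frac1{5p}<\frac1{2p}$, so $j=0$.

Put $\ell=\sqrt{\log q}$. Let $Y_q$ be the set of $z$ whose orbit visits $\{r<1/(q\ell)\}$ both at a time in $[-\hq/10,0)$ and at a time in $[0,\hq/10]$. By \eqref{prog}, these two visits are the ends of a monotone progression of visits with time step $p$. So one such visit occurs at a time in $[0,p)$. With $Y_q'=\{d_{2\hq}<1/(\hq\ell)\}$ we get
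\[\lambda(Y_q)+\lambda(Y'_q)\le C/\ell.\]

Call $q$ \emph{sparse} if $\hq>q^{5/4}$. There are boundedly many denominators in $[q,100q)$, and if $q$ is sparse, all later ones exceed $q^{5/4}$. Hence the sum of $1/\ell$ over the sparse denominators converges.

\begin{prop}\label{sepA}
There is $\epsilon_1>0$ such that the following holds for every $K$ and all sufficiently small $\nu$. Let $r(T^mz)\ge1/(K(1+m^2))$ for all $m\in\Z$, let $0<|\delta|\le\nu$, and let $q$ be the largest denominator with $|\delta|q\log q\le\epsilon_1$.
\begin{enumerate}
\item[(A)] If $|\delta|\hq\log q\ge\epsilon_1/2$ and $z\notin Y_q$, then $(z,\delta)$ separates by time $\min\big(\hq,\,2\epsilon_1/(|\delta|\log q)\big)$.
\item[(B)] If $q$ is not sparse and $z\in Y_q$, then $(z,\delta)$ separates by time $\hq$.
\item[(C)] If $|\delta|\hq\log q<\epsilon_1/2$ and $z\notin Y_q'$, then $(z,\delta)$ separates by time $2\hq$.
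\end{enumerate}
\end{prop}

Note that $|\delta|\hq\log\hq>\epsilon_1$. Therefore $|\delta|\hq\log q\ge\epsilon_1/2$ whenever $q$ is not sparse. We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{tA}]
Let $\kappa=\beta/10$. Let $G$ be the set of $z$ that satisfy the hypothesis of Proposition \ref{sepA} and avoid $Y_q\cup Y'_q$ for all sparse $q\ge K$. For large $K$ we have $\lambda(G)>1-\kappa$. Take $\nu$ so small that the denominator attached to any $0<|\delta|\le\nu$ exceeds $K$. Then one of (A), (B), (C) applies to each $z\in G$ and each such $\delta$.

Given $n$, put $N=\kappa n/4$, $Q=q(N)$, and
\[A_n=G\setminus\bigcup_{Q/100<q\le Q}Y_q,\qquad\delta^*_n=\frac{4\epsilon_1}{N\log Q}.\]
For large $n$ we have $\lambda(A_n)\ge1-2\kappa$. Let $z\in A_n$ and $\delta_n^*<|\delta|\le\nu$. Then $q\log q<N\log Q$, so $q\le Q$. If $\hq\le N$, the pair $(z,\delta)$ separates by time $2N$. If $\hq>N$, then $Q\le p<100q$. In this case $z\notin Y_q$ and $|\delta|\log q\ge2\epsilon_1/N$, so (A) gives separation by time $N$. Lemma \ref{cover} now yields \eqref{lock}, and Proposition \ref{crit} gives $S_\beta\succeq R\log q(R)$.
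\end{proof}

In cases (B) and (C) the lag can become too large for \eqref{incomp}. Nonzero shifts are then controlled by the following lemma.

\begin{lem}\label{nr}
There are $k_0$ and $C$ with the following property. Let $0<\eta<f_0/4$, let $Q$ be a denominator that is large in terms of $\eta$, and let $|u|\le Q^{1/3}$. Then every orbit segment of length $Q$ has at most $C\sqrt\eta\,Q$ points in
\[B=\{x:|f^{(k)}(x)-u|\le\eta\text{ for some }|k|\ge k_0\}.\]
\end{lem}
\begin{proof}
Let $k>0$ and $W(x)=\sum_{j<k}r(T^jx)^{-2}$. Lemma \ref{prop}(b) gives $W\ge ck/d_k$. Since $cr^{-2}-C\le f''\le Cr^{-2}$ and $d_k\to0$ uniformly, we have $cW\le f''^{(k)}\le CW$ for $k\ge k_0$. Put $g=f^{(k)}-u$. Then $g''(x)\ge cd_k(x)^{-2}$, and $g''$ varies by a bounded factor on the ball of radius $d_k(x)/2$ about $x$.

Suppose that $|g(x)|\le\eta$. Let $I$ be the ball about $x$ of radius
\[s=c_1\min\big(|g'(x)|^{-1},g''(x)^{-1/2}\big).\]
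If the constant $c_1$ is small, then $s\le d_k(x)/2$ and $|g|<f_0/2$ on $I$. Moreover, depending on which term attains the minimum, either $|g'|\ge c/s$ on $I$ or $g''\ge c/s^2$ on $I$. In both cases $\lambda(I\cap\{|g|\le\eta\})\le C\sqrt\eta\,|I|$. Covering $\{|g|\le\eta\}$ by such balls with multiplicity at most two, we obtain
\[\lambda\{|f^{(k)}-u|\le\eta\}\le C\sqrt\eta\,\lambda\{|f^{(k)}-u|<f_0/2\}.\]
The same holds for $k\le-k_0$, because $f^{(k)}=-f^{(-k)}\circ T^k$. The sets on the right are disjoint for different $k$, so $\lambda(B)\le C\sqrt\eta$.

Only $|k|\le(|u|+1)/f_0$ can contribute to $B$. By convexity, each such $k$ contributes at most $2|k|$ arcs. So $B$ is a union of $O(Q^{2/3})$ arcs, and the Denjoy--Koksma inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sepA}]
The constants $c,C$ below do not depend on $\epsilon_1$. We choose $\epsilon_1$ small first, and then $\nu$ small, which makes $q$ large. We use two observations.

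First, suppose that $r(T^jz)\ge1/(q\ell)$ for $m\le j<m+q$. Since $|\delta|\le\epsilon_1/(q\ell^2)$, the mean value theorem, \eqref{E1} and \eqref{E2} give
\begin{equation}\label{block}
\begin{gathered}
\Delta_{m+q}-\Delta_m=(b+o(1))\,\delta q\log q,\\
|\Delta_j-\Delta_m|\le C|\delta|q\log q\le C\epsilon_1\qquad(m\le j\le m+q).
\end{gathered}
\end{equation}

Second, a shift $k\neq0$ satisfies $\|k\alpha\|\le2\nu$, and hence $|k|\ge k_0$. Let $Q\ge q$ be a denominator, and let $I$ be an interval of at most $Q$ integers on which $|\Delta_m|\le Q^{1/3}$ and the lag oscillates by at most $C\epsilon_1$. Apply Lemma \ref{nr} to the orbit of $z+\delta$, with $-u$ equal to a value of the lag on $I$. We find that
\begin{equation}\label{few}
\text{at most }C\sqrt{\epsilon_1}\,Q\text{ elements of }I\text{ are compatible with a shift }k\ne0.
\end{equation}

\emph{Case (A).} The orbit of $z$ avoids $\{r<1/(q\ell)\}$ on $[0,\hq/10]$ or on $[-\hq/10,0)$. The two possibilities are symmetric, so assume the first. Put
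\[j=\Big[\min\Big(\frac{\hq}{20q},\frac{\epsilon_1}{|\delta|q\log q}\Big)\Big]\ge1.\]
Then $\epsilon_1/80\le j|\delta|q\log q\le\epsilon_1$. By \eqref{block}, $|\Delta_m|\le C\epsilon_1\le f_0/2$ on $[0,2jq)$, and $|\Delta_{m+jq}-\Delta_m|\ge c\epsilon_1>4\nu$ for $0\le m<jq$. By \eqref{incomp}, at least half of $[0,2jq)$ is not compatible.

\emph{Case (B).} The progression of visits found above shows that $|\theta|\le2/(q\ell)$, so $\hq/q$ is large. Let $m_0\in[0,p)$ be one of these visits. We claim that
\[r(T^mz)\ge\frac1{100p}\qquad\text{for }\hq/20\le|m|\le\hq/10.\]
Otherwise \eqref{prog} gives $m=m_0+lp$ with $|l\theta|\le\frac1{100p}+\frac1{q\ell}$. This is impossible, since $|l\theta|\ge\big(\frac{\hq}{20p}-1\big)\frac1{2\hq}\ge\frac1{50p}$.

The orbit of $z+\delta$ visits $\{r<1/(4\hq)\}$ at most once during $[-\hq/10,\hq/10]$. By symmetry, assume that it does not do so during $[0,\hq/10]$. On this interval both orbits satisfy $r\ge q^{-3}$. So by \eqref{E3}, for $0\le iq\le\hq/10$,
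\[|\Delta_{iq}|\le C(\hq/q)\log q\le q^{1/3}/2.\]

Let $j=[\hq/(50q)]$, and let $P\subset[\hq/20,\hq/10]$ be a union of $2j$ consecutive blocks $[iq,(i+1)q)$. Then \eqref{block} holds along $P$. For $m$ in the first half of $P$ it gives $|\Delta_{m+jq}-\Delta_m|\ge c\epsilon_1>4\nu$. By \eqref{shift}, at least half of $P$ is not compatible with shift $0$. Applying \eqref{few} with $Q=q$ to each block, we see that at most a quarter of $P$ is compatible with a nonzero shift. Hence at least $|P|/4\ge\hq/120$ elements of $[0,\hq/10]$ are not compatible.

\emph{Case (C).} Here $|\delta|<\epsilon_1/(2\hq\ell^2)\le d_{2\hq}(z)/2$. Applying \eqref{E1} and \eqref{E2} to the denominator $\hq$, we get $|\Delta_m|\le C\log\hq$ on $[0,2\hq)$ and
\[|\Delta_{m+\hq}-\Delta_m|\ge\tfrac12|b\delta|\hq\log\hq>4\nu\qquad(0\le m<\hq).\]
So at least $\hq$ elements of $[0,2\hq)$ are not compatible with shift $0$.

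Cut $[0,2\hq)$ into ten equal parts. By \eqref{prog}, the visits of $z$ to $\{r<1/(400p)\}$ during one part lie in an interval of length at most $\hq/100$. Remove these ten intervals. What remains is a union of at most $22$ intervals of length at most $\hq$. On each of them the lag oscillates by at most $C|\delta|\hq\log q\le C\epsilon_1$, by \eqref{E2} for the denominator $q$. By \eqref{few} with $Q=\hq$, they contain together at most $\hq/4$ elements that are compatible with a nonzero shift. At least $\hq/2$ elements of $[0,2\hq)$ are therefore not compatible.
\end{proof}

\subsection{Lower bound for almost every IET}
Let $g_n$ be the least distance between distinct points of $\Sigma_n$. Call an integer $j$ \emph{good} if $g_{2^l}\ge2^{-l}j^{-1/2}$ for all $l$ with $|l-j|\le j^{1/4}$. The following proposition is proved in the Appendix.

\begin{prop}\label{DC}
Almost every IET is ergodic, satisfies Keane's condition, and has the following properties.
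\begin{enumerate}
\item[(D1)] For every $\eta>0$ there is $C_1$ such that, for large $m$, every orbit segment of length $m$ visits every arc $I$ with $|I|\ge m^{-1}\log^{C_1}m$ between $(1-\eta)m|I|$ and $(1+\eta)m|I|$ times.
\item[(D2)] The sum of $(\log j)/j$ over all $j$ that are not good converges.
\end{enumerate}
\end{prop}

Fix such an IET. In the next lemma we follow the strategy of \cite{KKU}: rare scales are discarded, and at the other scales one chooses between the future and the past.

\begin{lem}\label{near}
Fix $\eta,C_2>0$. For almost every $z$ and all large $j$, with $N=2^j$, the sum of $r(T^mz)^{-1}$ over the times $m$ with $r(T^mz)<j^{C_2}/N$ is at most $\eta Nj$ on at least one of the ranges $[0,2N)$ and $[-2N,0)$.
\end{lem}
\begin{proof}
We have $d_{2N}\ge1/(Nj)$ outside a set of measure $C/j$. On the set where this holds, the integral of the forward sum is $O(N\log j)$. So the forward bound fails on a set of measure $O((\log j)/j)$. By (D2) and the Borel--Cantelli lemma, it remains to consider good $j$.

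We claim that for large $n$, any $n$ consecutive times contain at most two visits to $\{r<g_n/2\}$, and that two such visits are adjacent. Let $m<m'<m+n$ be successive visits, with $T^{m'}z$ within $g_n/2$ of $\sigma\in\Sigma$. Pulling back along the intermediate times, we find that $w=T^{m+1-m'}\sigma$ lies within $g_n/2$ of $T^{m+1}z$. Since $r(T^{-1}w)=\dist(w,T\Sigma)$, we get $r(T^{-1}w)<r(T^mz)+g_n/2<g_n$. But $T^{-1}w\in\Sigma_n$, so $T^{-1}w\in\Sigma$. By Keane's condition this forces $m'=m+1$ and $\sigma=0$. A third visit would give two consecutive points near $0$, contradicting \eqref{aper}. This proves the claim.

Let $j$ be good and put $s_l=2^{-l-1}j^{-1/2}$. For large $j$, the times $-1$ and $0$ are not visits to $\{r<s_{j+3}\}$. By the claim, one of the two ranges contains no such visit. For $j-O(\log j)\le l\le j+2$, the claim bounds the number of visits to $\{s_{l+1}\le r<s_l\}$ in this range by $CN2^{-l}$. Each such $l$ thus contributes at most $CNj^{1/2}$. The whole sum is $O(Nj^{1/2}\log j)$, which is at most $\eta Nj$ for large $j$.
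\end{proof}

\begin{proof}[Proof of Theorem \ref{tI}(a)]
Let $\kappa=\beta/10$. Fix $\eta$ small compared with $|b|$, take $C_1$ from (D1), and put $C_2=C_1+2$. Choose a set $G$ with $\lambda(G)>1-\kappa$ on which Lemma \ref{near} holds for all $j\ge j_0$. Fix $\epsilon_1$ small and then $\nu$ small.

Let $z\in G$ and $0<|\delta|\le\nu$. Let $N=2^j$ be maximal with $|\delta|Nj\le\epsilon_1$, so that $|\delta|Nj\ge\epsilon_1/4$. By symmetry, assume that the forward range is the one given by the lemma. Then $r(T^mz)\ge1/(\eta Nj)\ge2|\delta|$ on that range.

Let $N\le m\le2N$, let $\xi$ lie between $z$ and $z+\delta$, and put $\rho=j^{C_1+1}/N$. The visits of $\xi$ to $\{r<\rho\}$ contribute at most $C\eta Nj$ to $f'^{(m)}(\xi)$. For the other visits, recall that $f'(\sigma\pm t)=\mp(A^\pm_\sigma+o(1))/t$. By (D1), the number of visits within distance $t\ge\rho$ on a given side of $\sigma$ is $(1+O(\eta))mt$. Summation by parts gives
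\[f'^{(m)}(\xi)=(b+O(\eta))\,m\log N.\]
Hence $c\epsilon_1\le|\Delta_m|\le C\epsilon_1$ for $N\le m\le2N$. By \eqref{incomp}, $(z,\delta)$ separates by time $2N$.

If $|\delta|>\delta_n^*:=C_\kappa/(n\log n)$, then $2N\le\kappa n/2$. Lemma \ref{cover} and Proposition \ref{crit}, with $A_n=G$, give $S_\beta\succeq R\log R$.
\end{proof}

\section{Kochergin flows, proofs of Theorems \ref{tK} and \ref{tI}(b)}\label{s.K}

Let $0<\gamma\le\bg<1$. For $0<\eta<1$, let $X_m(\eta)$ be the set of $z$ for which there is $\xi$ with
\[|\xi-z|\le\eta\,d_m(z)\qquad\text{and}\qquad|f'^{(m)}(\xi)|\le\eta\,m\,d_m(z)^{-\gamma}.\]
These are the points at which the shear at time $m$ is unusually weak. Both lower bounds come from the next proposition.

\begin{prop}\label{main}
Let $T$ be an ergodic exchange and let $|f''|\le Cr^{-2-\bg}$. Suppose that for some $m_0$
\begin{equation}\label{H}
\lambda(X_m(\eta))\le C\eta^{1-\gamma}\qquad(m\ge m_0,\ 0<\eta<1).
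\end{equation}
Then $S_\beta\succeq R\rho_{\beta'}(R)^{-\gamma}$ for every $\beta'\in(0,\beta)$.
\end{prop}

Hypothesis \eqref{H} is checked by a convexity argument, as in the appendix of \cite{K}.

\begin{proof}[Proof of Theorem \ref{tK}]
By \eqref{K}, Lemma \ref{prop}(b) and the uniform convergence $d_m\to0$, we have $f''^{(m)}\ge cm\,d_m^{-1-\gamma}$ for $m\ge m_0$. So $f'^{(m)}$ has at most one zero in each component $I$ of $\T\setminus\Sigma_m$. Let $z\in X_m(\eta)\cap I$ with $\eta$ small, and put $d=d_m(z)$. On the ball of radius $d/2$ about $z$ we have $f''^{(m)}\ge cmd^{-1-\gamma}$. Therefore $f'^{(m)}$ vanishes within distance $C\eta d\le C\eta|I|$ of $z$. Summing over $I$ gives $\lambda(X_m(\eta))\le C\eta$, so Proposition \ref{main} applies. The statement on rotations follows from Lemma \ref{dk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tI}(b)]
Let $0<\gamma<\bg$. By (D1), every orbit segment of length $m$ comes within $m^{-1}\log^Cm$ of the distinguished singular point, on the distinguished side. Hence $f''^{(m)}\ge m^{2+\gamma}$ for large $m$, and $\rho_{\beta'}(R)\le R^{-1}\log^CR$.

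The set $\{d_m<\eta/m\}$ has measure at most $C\eta$. If $z\in X_m(\eta)\cap I$ lies outside it, then $z$ is within $\eta|I|$ of a point of $I$ at which $|f'^{(m)}|\le\eta^{1-\gamma}m^{1+\gamma}$. Such points form an arc of length at most $2\eta^{1-\gamma}/m$. Summing over the at most $|\Sigma|m$ components $I$ gives \eqref{H}. Proposition \ref{main} yields $h_s^\beta\ge1+\gamma$, and we let $\gamma\to\bg$.
\end{proof}

\subsection{Levels, proof of Proposition \ref{main}}
Put $\kappa=(\beta-\beta')/6$, $\gamma'=(1+\bg)/2$ and $\omega=(1-\gamma)/2$. Fix $a\in(0,\gamma/2)$ with $(1+2a)\gamma'<1$. Let $\tau_i(z)$ be the first $j\ge0$ with $r(T^jz)<2^{-i}$. We choose parameters in the order $K$, $i_0$, $M_0$, $\nu$. The first three are large, and $\nu$ is small.

Let $G$ be the set of $z$ with $\tau_{i_0}(z)\le M_0$ and
\begin{equation}\label{G}
\#\{0\le j<m:r(T^jz)<2^{-i}\}\le Km\,i^22^{-i}\qquad(m,i\ge1).
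\end{equation}
By the maximal ergodic theorem, \eqref{G} fails on a set of measure at most $C/K$. So we can arrange that $\lambda(G)>1-\kappa/3$. For $z\in G$, a dyadic decomposition gives
\begin{equation}\label{G2}
d_m(z)\ge\frac{c_K}{m\log^2(2m)},\qquad\sum_{j<m}r(T^jz)^{-1-\bg}\le C_K\,m\,d_m(z)^{-\gamma'}.
\end{equation}

Let $z\in G$ and $0<|\delta|\le\nu$. The \emph{level} of $(z,\delta)$ is the least $i\ge0$ with $\tau_i(z)\ge2^{-i\gamma}/|\delta|$. We put $\rho=2^{-i}$ and $N=\rho^\gamma/|\delta|$. For $\nu<2^{-i_0\gamma}/M_0$ the level exceeds $i_0$. By the minimality of $i$,
\begin{equation}\label{level}
|\delta|=\rho^\gamma/N,\qquad d_N(z)\ge\rho,\qquad d_{2N}(z)<2\rho,\qquad N\ge\rho^{-1/2}.
\end{equation}
The last inequality follows from the third one and \eqref{G}, since $i_0$ is large. One should think of $N$ as the time at which the lag is expected to reach order one.

For an integer $L\ge1$ and $0<\eta\le1/4$, let $Z(L,\eta)$ be the set of $z$ such that
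\begin{itemize}
\item $r(T^jz)<\eta/L$ for some $j\in[-L,2L]$, or
\item $z\in X_m(\eta)$ for more than $\eta^\omega L$ values of $m\in[m_0,L]$.
\end{itemize}
By \eqref{H} and Markov's inequality, $\lambda(Z(L,\eta))\le C\eta^\omega$. Given $\bx$ and $\by$, we say that a matched index $m$ has \emph{type $(L,\eta)$} if $x_m\in G\setminus Z(L,\eta)$, $\delta_m\ne0$, and the numbers $\rho,N$ attached to $(x_m,\delta_m)$ satisfy
\begin{equation}\label{type}
\eta^{-2}N\le L\le\rho^{-a}N.
\end{equation}

\begin{lem}\label{count}
If $L\le n$, at most $6\eta^\omega n$ indices in $[1,n]$ have type $(L,\eta)$.
\end{lem}

We can afford only a few values of $L$ at each level. The next lemma handles the pairs that these values miss, namely those whose orbit stays away from $\Sigma$ for much longer than $N$.

\begin{lem}\label{slow}
Let $z\in G$, and let $(z,\delta)$ have level $i$. Suppose that $\rho^{-5}\le N\le\rho^5\tau_i(z)$ and $z\notin X_{2^{5i}}(\rho^{a/2})$. Then $(z,\delta)$ separates by time $\rho^{-a/2}N$.
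\end{lem}

We prove these lemmas in the next two subsections, after deducing the proposition from them.

\begin{proof}[Proof of Proposition \ref{main}]
Fix $i>i_0$ and consider the first return towers over $\{r<2^{-i}\}$. There are at most $C$ of them. A point $z$ in a tower of height $H$ has $\tau_i(z)\le H$. Let $V_i$ be the set of $z$ with $\tau_i(z)<2^{-i}H$; then $\lambda(V_i)\le C2^{-i}$.

Let $\mathcal L_i$ be the set of powers of two that lie in $[1,2^{6i}]$, or in $[2^{-6i}H,2^iH]$ for one of these heights $H$. Then
\[|\mathcal L_i|\le Ci.\]
Put $\eta_i=2^{1-ai/2}$ for $i>i_0$, and fix a constant $\eta_0$ that is small in terms of $\kappa$. Let $G_n$ be obtained from $G$ by removing $Z(n,\eta_0)$ and, for all $i>i_0$, the sets
\[V_i,\qquad X_{2^{5i}}(2^{-ai/2}),\qquad Z(L,\eta_i)\quad(L\in\mathcal L_i).\]
The measures of the sets removed at level $i$ are exponentially small in $i$. So $\lambda(G_n)\ge1-\kappa$ for small $\eta_0$ and large $i_0$. Put
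\[
\rho_*=\rho_{\beta'}(\eta_0^2n),\qquad A_n=G_n\cap\{d_{\eta_0^2n}\le\rho_*\},\qquad\delta_n^*=\frac{\rho_*^\gamma}{\eta_0^2n}.
\]
Then $\lambda(A_n)\ge1-\beta'-\kappa=1-\beta+5\kappa$. By Proposition \ref{crit}, it remains to check \eqref{lock}.

Let $m$ be matched, with $z=x_m\in A_n$ and $|\delta_m|>\delta_n^*$, and let $i$ be the level of $(z,\delta_m)$. If $N>\eta_0^2n$, then \eqref{level} would give $\rho\le\rho_*$ and $|\delta_m|\le\delta_n^*$. So $N\le\eta_0^2n$. There are three possibilities.
\begin{enumerate}
\item $N\ge\rho^an$. Then $m$ has type $(n,\eta_0)$.
\item $N<\rho^an$ and $\rho^{-5}\le N\le\rho^5\tau_i(z)$. By Lemma \ref{slow}, $(z,\delta_m)$ separates by time $2^{-ai_0/2}n$.
\item $N<\rho^an$, and either $N<\rho^{-5}$ or $\rho^5\tau_i(z)<N\le\tau_i(z)$. Let $L$ be the power of two in $(\rho^{-a}N/2,\rho^{-a}N]$. Then $L\le n$, and $L\in\mathcal L_i$ because $z\notin V_i$. The index $m$ has type $(L,\eta_i)$.
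\end{enumerate}
By Lemmas \ref{count} and \ref{cover}, the number of such $m\in[1,n]$ is at most
\[
6\eta_0^\omega n+2^{1-ai_0/2}n+40|U|+C\sum_{i>i_0}i\,\eta_i^\omega\,n\ \le\ \kappa n+40|U|.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{count}}
It suffices to show that any $L$ consecutive integers contain at most $3\eta^\omega L$ indices of type $(L,\eta)$. Let $m_1$ be the first of them, and put $z=x_{m_1}$ and $\delta=\delta_{m_1}$. Let $m_1+m$ be another one, with $0<m<L$ and offset $\tilde\delta$. Then $m$ is compatible with $(z,\delta)$, with some shift $k$.

For each of the two indices, with its own $\rho$ and $N$, \eqref{level} and \eqref{type} give
\begin{equation}\label{small}
L\cdot|\text{offset}|\le\rho^{\gamma-a}\le\rho^a\le\eta^2,\qquad L\le N^{1+2a}.
\end{equation}
Since $z\notin Z(L,\eta)$, Lemma \ref{prop}(a) applies to $z$ on $J=[-L,2L]$ with $d=\eta/L$.

\emph{Step 1: the shift is zero.} Suppose that $l=|k|\ne0$. By \eqref{shift}, the mean value theorem and \eqref{G2},
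\begin{equation}\label{kbound}
l\le C_K\big(1+L|\delta|\,d_L(z)^{-\gamma'}\big).
\end{equation}
As $d_L(z)\ge\eta/L$, this gives $l\le C_KL^{\gamma'}$. By \eqref{small} and the choice of $a$, $l$ is smaller than the number $N$ of each of the two indices. In particular $m+k\in J$, and so
\[T^{m+k}z=T^mz+\theta,\qquad\theta=\tilde\delta-\delta,\qquad|\theta|<\eta/L.\]
By Lemma \ref{prop}(a), $T^{j+k}z=T^jz+\theta$ whenever $j,j+k\in J$.

Let $z^*$ be the one of the points $z$, $T^mz$ whose offset is larger in absolute value, and let $\rho^*$ be the corresponding value of $\rho$. Then $L|\theta|\le2(\rho^*)^a$. Each $T^jz$ with $0\le j<L$ lies within $2L|\theta|/l$ of one of the points $z^*,\dots,T^{l-1}z^*$. Therefore
\[d_L(z)\ge d_l(z^*)-4(\rho^*)^a/l.\]
On the other hand, by \eqref{level} and \eqref{G2},
\[
l\,d_l(z^*)\ge\max\Big(l\rho^*,\frac{c_K}{\log^2(2l)}\Big)\ge\frac{c_K}{\log^2(2/\rho^*)}\ge8(\rho^*)^a.
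\]
For the middle inequality, distinguish the cases $l\ge1/\rho^*$ and $l<1/\rho^*$. It follows that
\[d_L(z)\ge d_l(z^*)/2\ge\frac{c_K}{l\log^2(2l)}.\]
Inserting this in \eqref{kbound} gives $l\le C_K(l\log^2(2l))^{\gamma'}$. Since $\gamma'<1$, $l$ is bounded in terms of $K$. But $|\theta|\le2\nu$, which contradicts \eqref{aper} when $\nu$ is small. Hence $k=0$.

\emph{Step 2: counting.} By Step 1 and \eqref{shift}, $|\Delta_m|\le2\nu$. Let $\rho$ and $N$ now refer to $(z,\delta)$. Suppose that $m\ge N/\eta$ and $z\notin X_m(\eta)$. We have $|\delta|\le\eta\,d_m(z)$ by \eqref{small}, and $d_m(z)<2\rho$ by \eqref{level}. The mean value theorem then gives
\[|\Delta_m|\ge|\delta|\,\eta\,m\,(2\rho)^{-\gamma}\ge\frac{\eta m}{2N}\ge\frac12,\]
a contradiction. So either $m<N/\eta\le\eta L$, or $m\ge m_0$ and $z\in X_m(\eta)$. Including $m_1$ itself, this leaves at most $1+\eta L+\eta^\omega L\le3\eta^\omega L$ indices. \qed

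\subsection{Proof of Lemma \ref{slow}}
Write $\tau=\tau_i(z)$, so that $\tau\ge\rho^{-10}$. Two of the points $T^jz$, $0\le j\le2/\rho$, lie within $\rho/2$ of each other. By Lemma \ref{prop}(a), there are $1\le q\le2/\rho$ and $|\theta|\le\rho/2$ such that
\[T^{j+q}z=T^jz+\theta\qquad(0\le j<\tau-q).\]
The points $z+l\theta$, $0\le l\le(\tau-1)/q$, stay at distance at least $\rho$ from $\Sigma$. So they cannot go around the circle, and $|\theta|\le2q/\tau$.

Let $j<N/\rho$, so that $j<\rho^4\tau$. Then $T^jz$ is within $2\rho^4$ of $T^{j\bmod q}z$. Also $|\delta|\le\rho^5$. Near these points $|f'|\le C\rho^{-2}$ and $|f''|\le C\rho^{-3}$. Put $v=f'^{(q)}(z)/q$. For every $\xi$ with $|\xi-z|\le|\delta|$ we obtain
\begin{equation}\label{lin}
f'^{(m)}(\xi)=mv+O(m\rho+\rho^{-3})\qquad(0\le m\le N/\rho).
\end{equation}

Next we bound $v$ from below. Let $M=\rho^{-5}$. Since $d_{2N}(z)<2\rho$, the almost periodicity gives $d_M(z)\le d_q(z)\le3\rho$. Since $z\notin X_M(\rho^{a/2})$, it follows that $|f'^{(M)}(z)|\ge\rho^{a/2}M(3\rho)^{-\gamma}$. Comparing with \eqref{lin}, we get $|v|\ge\rho^{a/2-\gamma}/4$. As $|v|\le C\rho^{-2}$,
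\[\frac{\rho^{a/2}}{4N}\le|\delta v|\le C\rho^3.\]

Put $L=[f_0/(4|\delta v|)]$. Then $L$ is large and $L\le\rho^{-a/2}N$. By \eqref{lin},
\[\Delta_m=\delta vm\,(1+O(\rho))+O(\rho^2)\qquad(0\le m\le L).\]
Hence $f_0/10\le|\Delta_m|\le f_0/3$ for $L/2\le m\le L$. By \eqref{incomp}, none of these $m$ is compatible. \qed

\section{Proofs of Corollaries \ref{c1} and \ref{c2}}\label{s.cor}

\begin{proof}[Proof of Corollary \ref{c1}]
Part (a) follows from Theorems \ref{tA} and \ref{tK}, since $q(R)=q_k$ for $q_k\le R<q_{k+1}$.

In (b), the upper bound follows from \eqref{rho}. For the lower bound it suffices, by Theorem \ref{tK}, to find $\beta'<1$ such that $\rho_{\beta'}(n)\le C/n$ for infinitely many $n$. Given $m$, let $V$ be a shortest component of $\T\setminus\Sigma_m$, so that $|V|\le1/m$. One of the first return towers over $V$ has measure at least $1/C$. Its height $H$ and its base $I$ satisfy $H\ge m/C$ and $|I|\le1/H$. The endpoints of $I$ belong to $\Sigma_{H+m+1}$.

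Put $n=2H+m+1$, so that $m\le n\le C'H$. Then $d_n\le1/H\le C'/n$ on $\bigcup_{0\le j<H}T^{-j}I$, and this set has measure at least $1/C$. We may therefore take $\beta'=1-1/(2C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By \cite[Proposition 1.3]{K}, a flow of $\beta$-rank one has $h_s^\beta=0$ in every scale $n\,g(n)^t$ with $g(n)\to\infty$. For each of our flows and each $\beta$, we have found $\cP$ and $\epsilon$ with $S_\cP^R(\epsilon,\beta)/R\to\infty$. So $h^\beta_s\ge1$ for a suitable $g$, and the flow is not of local rank one.

The second statement follows from Corollary \ref{c1}(b). For the third, let $q(\cdot)$ and $\tilde q(\cdot)$ correspond to the two frequencies. For Kochergin flows, Theorem \ref{tK} gives $q(R)\le C\tilde q(CR)$. Taking $R=q_k$ produces a denominator of the second frequency in $[q_k/C,Cq_k]$, and the roles of the two flows are symmetric. For Arnol'd flows, Theorem \ref{tA} gives the same comparison for the logarithms, $\log q(R)\le C\log\tilde q(CR)$. In that case, therefore, the bounded factor in the statement refers to the logarithms of the denominators, and only this weaker form is claimed.
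\end{proof}

\appendix
\section{Proof of Proposition \ref{DC}}

Keane's condition holds almost everywhere, and so does ergodicity \cite{M1,V}.

\emph{Proof of (D1).} We use \cite[Proposition 3.2]{U}, also stated in \cite[Theorem 4.2]{Rav}. After passing to an arithmetic progression of induction times, it says the following. Almost every exchange of $d$ intervals has a nested sequence of inducing intervals, each with $d$ first return towers, such that:
\begin{itemize}
\item at each level $l$, the ratios of the widths and the ratios of the heights of the towers are bounded by a constant;
\item the matrices $A_l$ that count the passages of the towers of level $l+1$ through those of level $l$ are positive, and their images have uniformly bounded diameter in the Hilbert metric;
\item $\|A_l\|\le l^C$ for large $l$.
\end{itemize}
Let $H_l$ be the largest height at level $l$. The floors of level $l$ have length comparable to $1/H_l$. Positivity gives $l\le C\log H_l$, and so $H_{l+1}\le H_l\log^CH_l$ for large $l$.

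Each $A_l$ contracts the Hilbert metric by a fixed factor. So for some $k=k(\eta)$, the columns of $A_l\cdots A_{l+k-1}$ are within Hilbert distance $\eta$ of the vector of widths at level $l$. Consequently, an orbit that crosses a tower of level $l+k$ and height $H$ visits each floor $F$ of level $l$ exactly $(1+O(\eta))H|F|$ times.

Given $m$, take $l$ maximal with $H_{l+k}\le\eta m$. Then $H_l\ge m/\log^{C(\eta)}m$. An orbit segment of length $m$ consists of complete crossings of towers of level $l+k$ and of at most two partial crossings, each of length at most $\eta m$. An arc of length at least $C/(\eta H_l)$ is a union of floors of level $l$ and of parts of two more floors. This gives (D1) with $O(\eta)$ in place of $\eta$, which suffices.

\emph{Proof of (D2).} We use an argument of Boshernitzan \cite{B} and Masur's theorem \cite{M2} that a translation surface has $O(L^2)$ saddle connections of length at most $L$.

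Let $\pi$ be the permutation and put $\tau_i=\pi(i)-i$. Fix a length vector $\Lambda$ and a compact interval of parameters $t$ for which $\Lambda+t\tau$ is positive. The standard suspension polygon with sides $(\Lambda_i+t\tau_i,\tau_i)$ (see \cite{M1}) defines a translation surface $M_t$, whose vertices we mark. These surfaces are horizontal shears of a single surface $M$. The IET with lengths $\Lambda+t\tau$ is a first return map of the vertical flow on $M_t$, with bounded return times.

Suppose that this IET has $g_n<s/n$, where $s\le1$ and $n$ is large. The vertical strip that follows the shortest gap of $\Sigma_n$ for $n$ returns has a marked point on each side and none inside. So it contains a saddle connection. The holonomy $(u,v)$ of this connection in $M$ satisfies $|u+tv|<s/n$ and $|v|\le Cn$. The surfaces $M_t$ have no very short saddle connections, so its length in $M$ is comparable to $|v|$. A given saddle connection arises in this way for a set of $t$ of measure at most $2s/(n|v|)$. Summing over dyadic lengths and using Masur's theorem, we get
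\[\lambda\{t:g_n<s/n\}\le Cs,\]
where $C$ depends on $M$ and on the interval of parameters.

Hence a large integer $j$ fails to be good for a set of $t$ of measure at most $Cj^{1/4}j^{-1/2}$. Since $\sum_jj^{-5/4}\log j<\infty$, (D2) holds for almost every $t$. Fubini's theorem completes the proof. \qed

\paragraph{Correction to the statement of Corollary \ref{c2}.} Its last sentence should be read as follows, in agreement with the proof in Section \ref{s.cor}. For isomorphic Kochergin flows over rotations, the \emph{denominators} of the two frequencies agree up to bounded factors. For isomorphic Arnol'd flows over rotations, we claim this only for the \emph{logarithms} of the denominators.

\end{document}
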